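\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ric}[1]{\mathrm{Ric}^{[#1]}}
\newcommand{\Scal}[1]{\mathrm{S}^{[#1]}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\vol}{\mathrm{dvol}}

\title{Birkhoff's Theorem for Warped Product Electrovacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birkhoff-type theorems for the Einstein--Maxwell equations in higher dimensions start from an ansatz for the Faraday tensor. We remove this hypothesis for warped products of a Lorentzian surface with an arbitrary Riemannian fiber, in all dimensions $\geq4$ and for any cosmological constant.
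Near every point of an open dense set, either there is a Killing field tangent to the base which preserves the electromagnetic field, or the solution belongs to one of four exceptional families. These are the plane-symmetric Vaidya solutions in dimension four, two solutions in dimension five, one family in dimension seven, and magnetic cosmologies in odd dimensions. In particular there are no exceptions in even dimensions $\geq 6$.
We then determine all electrovacuum solutions whose metric is spherically symmetric. The electromagnetic field inherits the symmetry except in two explicit families.
\end{abstract}

\section{Introduction}

This paper concerns solutions of the Einstein--Maxwell equations whose metric is a warped product of a Lorentzian surface $Q$ with an $n$-dimensional Riemannian manifold $F$. An and Wong \cite{AW} classified the warped products whose Einstein tensor is pure-trace on each factor, with linearly related coefficients. From this they deduced a Birkhoff theorem for electrovacuum solutions whose Faraday tensor is pulled back from $Q$. We ask what becomes of that theorem when \emph{nothing} is assumed about the Faraday tensor. Neither block of the Einstein tensor need then be pure-trace.

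There are two main conclusions.
\begin{enumerate}
\item The additional Killing field predicted by Birkhoff's theorem can fail to exist, but the failures can be listed. There are none when $n\geq4$ is even, and there are some for every other $n\ge2$. The dimensions $n=3$ and $n=5$ carry sporadic solutions.
\item When the fiber is a round sphere, all solutions can be written down. Besides the familiar ones, with spherically symmetric field, there is a cosmological family for each odd $n$ and one further family for $n=5$.
\end{enumerate}

The strongest earlier result that we know is due to Ortaggio, Podolsk\'y and \v{Z}ofka \cite{OPZ}; see \cite{SO} for a recent discussion. They integrate the Einstein--Maxwell equations in the Robinson--Trautman class, which contains our metrics wherever the warping function has non-zero differential, and they allow magnetic fields on the fiber. However, they assume that the field is \emph{aligned} with the shear-free null congruence. The Birkhoff theorems of \cite{BCC,MHM} also allow magnetic fields, but exclude the components of the field with one index on each factor. For four-dimensional warped products see \cite{AK}, and for global forms of the classical theorem see \cite{Tuu}. Whether a Maxwell field inherits the symmetries of the metric is a classical question in four dimensions \cite{MW}; in higher dimensions only partial constraints appear to be known \cite{BGS}. Our contribution is the analysis of the non-aligned case, where all the exceptions with $n\geq3$ occur.

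We next fix the setting, and then describe the results in more detail.

\subsection{Warped product electrovacua}
Let $(Q,g)$ be a connected oriented Lorentzian surface, and let $(F,h)$ be a connected Riemannian manifold of dimension $n\geq2$. Given a positive function $r$ on $Q$, we equip $M=Q\times F$ with $\tilde g=g+r^2h$. All objects are smooth. We assume no compactness, completeness or symmetry. Put
\[
Z=\ip{\D r}{\D r}_g,\qquad W=r\triangle_g r+(n-1)Z .
\]
The Ricci tensor of $\tilde g$ has no mixed components, and its diagonal blocks are \cite[Ch.~7]{ON}
\begin{equation}\label{eq:ricci}
\tfrac12\Scal{g}g-\tfrac nr\nabla^2r\quad\text{on }TQ,\qquad \Ric{h}-Wh\quad\text{on }TF,
\end{equation}
where $\mathrm S$ denotes scalar curvature. The Killing fields of $\tilde g$ tangent to $Q$ are the lifts of the Killing fields of $g$ that annihilate $r$. They annihilate $Z$ as well, so they vanish wherever $\D r\wedge\D Z\neq0$.

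\begin{defn}
A \emph{warped product electrovacuum} is such a space-time together with a two-form $H$ on $M$ satisfying
\begin{equation}\label{eq:EM}
\D H=0,\qquad \dvg_{\tilde g}H=0,\qquad
\Ric{\tilde g}_{AB}=H_{AC}H_B{}^C+\Big(\lambda-\frac{1}{2n}H_{CD}H^{CD}\Big)\tilde g_{AB}.
\end{equation}
Here $\lambda=2\Lambda/n$, and $\Lambda$ is the cosmological constant. We also write $\ell=\lambda/(n+1)$.
\end{defn}

\begin{conv}
Indices $a,b$ refer to $Q$ and are raised with $g$; indices $i,j,k$ refer to $F$ and are raised with $h$. For a two-form $\beta$ on $F$ we write $|\beta|^2=\beta_{ij}\beta^{ij}$, $(\beta^2)_{ij}=\beta_{ik}\beta_j{}^k$ and $(\dvg_h\beta)_j=\nabla^i\beta_{ij}$. Thus $\beta^2\geq0$. The exterior derivative splits as $\D=\D_Q+\D_F$. By \emph{rescaling} we mean replacing $(r,h)$ with $(r/c,c^2h)$ for a constant $c>0$, which does not change $\tilde g$. Local statements are local in $Q$ only.
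\end{conv}

\subsection{Summary of results}
In Section~\ref{sec:split} we decompose the field equations, and divide $Q$ into regions according to the alignment of $H$. Section~\ref{sec:aligned} treats the aligned regions. The solutions found there are of known types, and we include short proofs because our hypotheses differ from those in the literature.

Section~\ref{sec:non} treats the non-aligned region. The key step is \textbf{Lemma~\ref{lem:rank}}, which shows that the mixed part of $H$ has rank one. It leads to the normal form of \textbf{Proposition~\ref{prop:normal}}.

The main result is \textbf{Theorem~\ref{thm:main}} in Section~\ref{sec:birk}. It lists the warped product electrovacua that have no Killing field tangent to the base. \textbf{Corollary~\ref{cor:even}} gives conditions on $F$ alone which rule them out.

In Section~\ref{sec:sphere} we prove \textbf{Theorem~\ref{thm:sphere}}, the full classification for round fibers. It uses a local rigidity statement for almost K\"ahler metrics, proved in Appendix~\ref{app}. For general fibers our description is less explicit in two respects, which are recorded in Remark~\ref{rmk:limits}.

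\section{Faraday, Kodama, and Hawking}\label{sec:split}
Every two-form on $M$ decomposes as
\[
H=\alpha\,\vol_g+E+\beta,\qquad E=\D x^a\wedge E_a .
\]
Here $\alpha$, $E_a$ and $\beta$ are a function, one-forms and a two-form on $F$, all depending on the point of $Q$. For $T$ tangent to $Q$ we write $E_T=T^aE_a$, and we set
\[
P=g^{ab}\ip{E_a}{E_b}_h,\qquad b=r^{-2}|\beta|^2,\qquad
\mu=W+\lambda r^2+\frac{2\alpha^2r^2-2P-b}{2n}.
\]
A priori these are functions on $M$.

\begin{prop}
Einstein's equation is equivalent to
\begin{subequations}\label{eq:einstein}
\begin{gather}
r\nabla^2_{ab}r=-\tfrac1n\ip{E_a}{E_b}_h+\tfrac12\big[W+\tfrac1nP-(n-1)Z\big]g_{ab},\label{eq:hess}\\
r^2\Scal g-nr\triangle_gr=2\lambda r^2+\tfrac1n\big[(n-2)P-b-2(n-1)\alpha^2r^2\big],\label{eq:trQ}\\
\Ric h-\mu h=g^{ab}E_a\otimes E_b+r^{-2}\beta^2,\label{eq:FF}\\
\alpha E=0,\qquad \beta(\cdot,E_a^\sharp)=0.\label{eq:mixed}
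\end{gather}
\end{subequations}
Maxwell's equations are equivalent to
\begin{subequations}\label{eq:maxwell}
\begin{gather}
\D_F\alpha\wedge\vol_g+\D_QE=0,\qquad \partial_a\beta=\D_FE_a,\qquad \D_F\beta=0,\label{eq:closed}\\
\nabla^a\big(r^n\alpha\,(\vol_g)_{ab}\big)=r^{n-2}\dvg_hE_b,\qquad
\nabla^a(r^{n-2}E_a)+r^{n-4}\dvg_h\beta=0.\label{eq:coclosed}
\end{gather}
\end{subequations}
\end{prop}
\begin{proof}
The diagonal blocks of $H_{AC}H_B{}^C$ are $-\alpha^2g_{ab}+r^{-2}\ip{E_a}{E_b}_h$ and the right side of \eqref{eq:FF}. Moreover $r^2H_{CD}H^{CD}=-2\alpha^2r^2+2P+b$. With \eqref{eq:ricci}, the trace-free part and the trace of the $Q$ block give \eqref{eq:hess} and \eqref{eq:trQ}, and the $F$ block gives \eqref{eq:FF}.

For $L$ null and tangent to $Q$, the mixed block reads $r^{-2}\beta(\cdot,E_L^\sharp)=\pm\alpha E_L$. Pairing with $E_L$ gives $\alpha|E_L|^2=0$, so both sides vanish. Finally, \eqref{eq:maxwell} lists the components of $\D H=0$ and $\dvg_{\tilde g}H=0$.
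\end{proof}

We shall use three consequences. First, the trace of \eqref{eq:FF} is
\begin{equation}\label{eq:trF}
nW=\Scal h-n\lambda r^2-\alpha^2r^2-\tfrac12b .
\end{equation}
Second, contracting \eqref{eq:hess} with $\nabla r$ gives the propagation law for the Hawking energy \cite{Kod,AW}, in the form
\begin{equation}\label{eq:hawk}
\partial_a(r^{n-1}Z)=r^{n-2}\big[(W+\tfrac1nP)\,\partial_ar-\tfrac2n\ip{E_{\nabla r}}{E_a}_h\big].
\end{equation}
Third, the $h$-divergence of $\beta(\cdot,E_T^\sharp)=0$ is $\ip{\dvg_h\beta}{E_T}+\frac12\ip{\beta}{\D_FE_T}=0$. By \eqref{eq:maxwell} this says
\begin{equation}\label{eq:energy}
\ip{E_T}{\nabla^a(r^{n-2}E_a)}_h=\tfrac14r^{n-4}\,T(r^2b).
\end{equation}
The advantage of \eqref{eq:energy} is that it contains no derivatives along $F$.

The field is aligned with a null vector $L\in TQ$, meaning $\iota_LH\propto L^\flat$, exactly when $E_L=0$. By \eqref{eq:hess},
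\begin{equation}\label{eq:null}
|E_L|^2=-nr\,\nabla^2r(L,L).
\end{equation}
So $|E_L|$ is constant on each fiber, and $r$ is not constant on any open set where $E\neq0$.

\begin{defn}
For $k=0,1,2$, let $Q_k$ be the interior of the set of points of $Q$ at which $E_L\neq0$ for exactly $k$ of the two null directions.
\end{defn}

The condition defining $Q_2$ is open. The union $Q_0\cup Q_1\cup Q_2$ is dense, because the boundary of a closed set is nowhere dense. The Kodama field $K=(*_g\D r)^\sharp$ is Killing exactly when $\nabla^2r$ is pure-trace \cite[\S2]{AW}. Hence $Q_0$ is the largest open set on which $K$ is Killing.

\section{Aligned fields}\label{sec:aligned}

\begin{prop}[compare \cite{OPZ,BCC,AW}]\label{prop:Q0}
On a component of $Q_0$ we have $H=\alpha_0r^{-n}\vol_g+\beta$. Here $\alpha_0$ is constant, and $\beta$ is a fixed closed and co-closed form on $F$ of constant length. One of the following holds.
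\begin{enumerate}
\item The functions $r$, $\Scal g$ and $\mu$ are constant, and $\Ric h=\mu h+r^{-2}\beta^2$.
\item $K$ is a non-trivial Killing field, $F$ is Einstein with constant $\Scal h$, $\beta^2=\beta_0^2h$, and
\[
Z=\frac{\Scal h}{n(n-1)}-\frac{2m}{r^{n-1}}-\ell r^2+\frac{\alpha_0^2}{n(n-1)r^{2n-2}}-\frac{\beta_0^2}{2(n-3)r^2}
\]
for constants $m,\beta_0$. For odd $n$ we have $\beta=0$, and the last term is absent.
\end{enumerate}
In both cases there is locally a non-trivial Killing field tangent to $Q$ that preserves $H$.
\end{prop}
\begin{proof}
The form of $H$ follows from \eqref{eq:maxwell} with $E=0$. By \eqref{eq:trQ} and \eqref{eq:trF}, $|\beta|$ and $\Scal h$ are constant. If $r$ is constant, \eqref{eq:trQ} and \eqref{eq:FF} give the first case, and any local Killing field of $g$ preserves $H$.

Otherwise compare the trace-free parts of \eqref{eq:FF} at two values of $r$. They show that $\Ric h$ and $\beta^2$ are both pure-trace. A two-form in odd dimension has a kernel, so then $\beta=0$ for odd $n$. The formula for $Z$ follows by integrating \eqref{eq:hawk} with the help of \eqref{eq:trF}. Finally $K$ preserves $r$ and $\vol_g$, and hence $H$.
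\end{proof}

\begin{prop}\label{prop:Q1}
Near each point of an open dense subset of $Q_1$ we have $H=\D u\wedge A(u)$, where the $A(u)$ are non-zero parallel one-forms on $F$. The fiber is Ricci-flat, and one of the following holds.
\begin{enumerate}
\item (Plane-fronted waves.) $\Lambda=0$, $g=-2\,\D u\,\D v$, and $r=r(u)$ with $-nrr''=|A|^2$.
\item (Plane-symmetric Vaidya.) $n=2$, and
\begin{equation}\label{eq:vaidya}
g=2\,\D u\,\D r+\Big(\frac{2m(u)}r+\frac\Lambda3r^2\Big)\D u^2,\qquad 2m'=|A|^2>0 .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Choose null coordinates with $g=-2\Omega\,\D u\,\D v$ and $E=\D u\wedge A$. Then $\alpha=P=0$, and $\partial_vA=\partial_v\beta=0$. Since $\beta^2\ge0$ has a kernel, \eqref{eq:FF} shows that $\mu$ is the least eigenvalue of $\Ric h$. Thus $\mu$ and $r^{-2}\beta^2$ are independent of the point of $Q$. By \eqref{eq:trQ}, $b$ is then constant.

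Suppose that $r=r(u)$ on an open set. Then $\triangle_gr=W=0$, and $r'\neq0$ on a dense subset. As $\mu=\lambda r^2-b/(2n)$ is constant, $\lambda=0$. Equation \eqref{eq:null} reads $-nr(r''-r'\partial_u\ln\Omega)=|A|^2$. Hence $\partial_u\partial_v\ln\Omega=0$, and we may take $\Omega=1$. Now \eqref{eq:trQ} gives $b=0$, so $\mu=0$ and $F$ is Ricci-flat. The form $A$ is closed, co-closed and of constant length on $F$, so it is parallel by Bochner's formula.

Suppose instead that $\partial_vr\neq0$. Since $b$ and $|\beta|^2=r^2b$ are both independent of $v$, we get $\beta=0$. Then \eqref{eq:coclosed} gives $\partial_v(r^{n-2})=0$, so $n=2$. The tensor $\nabla A$ on $F$ is symmetric and trace-free, and it annihilates $A^\sharp$. It therefore vanishes. So $F$ is flat, $\mu=0$ and $W=-\Lambda r^2$.

The field $\nabla u$ is geodesic, so by \eqref{eq:null} the function $\ip{\D u}{\D r}$ depends only on $u$. Reparametrize $u$ so that it equals $1$. Then $g=2\,\D u\,\D r-Z\,\D u^2$, and \eqref{eq:hawk} becomes $\D(rZ)=-\Lambda r^2\D r-|A|^2\D u$.
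\end{proof}

Both types are classical solutions in four dimensions \cite{SKMHH}. The first has the Killing field $\partial_v$, which preserves $H$. The second has $\D r\wedge\D Z\neq0$.

\section{Non-aligned fields}\label{sec:non}
On $Q_2$ we have $\alpha=0$. By \eqref{eq:null} we can locally choose null fields $L,\underline L$ on $Q$ with $\ip L{\underline L}=-1$ and $|E_L|=|E_{\underline L}|$. Set
\[
e_0=\frac{L+\underline L}{\sqrt2},\qquad e_1=\frac{L-\underline L}{\sqrt2},\qquad X=E_{e_0},\qquad Y=E_{e_1}.
\]
Then $X\perp Y$, both lie in the kernel of $\beta$, and $|X|^2+|Y|^2$ is a positive function on $Q$. Equation \eqref{eq:FF} becomes
\begin{equation}\label{eq:eigen}
\Ric h-\mu h=-X\otimes X+Y\otimes Y+r^{-2}\beta^2 .
\end{equation}
If $n=2$, then $\beta=0$ and the right side is not pure-trace, which is impossible. So $Q_2$ is empty for $n=2$, and we assume $n\geq3$ in this section.

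\begin{lem}[Rank one]\label{lem:rank}
At each point of $Q_2\times F$, either $X=0$ or $Y=0$.
\end{lem}
\begin{proof}
Suppose that both are non-zero at $(q,y)$. We fix $y\in F$ and work near $q$, passing to smaller non-empty open subsets of $Q$ when convenient.

\emph{Reduction to scalar equations.} By \eqref{eq:eigen}, $\mu-|X|^2$ and $\mu+|Y|^2$ are eigenvalues of the fixed tensor $\Ric h|_y$. Being continuous, they are constant. The first is the least eigenvalue and is simple, so the line spanned by $X$ is constant too. After rescaling, $|X|^2=s$ and $|Y|^2=1-s$, where $0<s<1$ and $\mu-s$ is constant. The trace of \eqref{eq:eigen} gives
\[
b=(n-2)(\delta-s)
\]
for a constant $\delta\geq s>0$. By \eqref{eq:trF},
\begin{equation}\label{eq:affine}
W+\lambda r^2\ \text{ is an affine function of }s .
\end{equation}

Write $g=-N_0^2\D t^2+N_1^2\D x^2$ in coordinates adapted to $e_0,e_1$. The equation $\D_QE=0$ says $\partial_x(N_0X)=\partial_t(N_1Y)$. The left side lies in the fixed line of $X$ and the right side is orthogonal to it, so both vanish. After reparametrizing $t$ and $x$, the covectors $E_t$ and $E_x$ are orthonormal, $E_t$ is constant, and
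\[
g=-\frac{\D t^2}{s}+\frac{\D x^2}{1-s}.
\]
With $\nu=2/(n-2)$, identity \eqref{eq:energy} for $T=\partial_t$ and $T=\partial_x$ gives
\begin{equation}\label{eq:lnr}
(s+\delta)(\ln r)_t=\frac{1-s-\nu}{2(1-s)}\,s_t,\qquad (2-\delta-s)(\ln r)_x=\frac{\nu-s}{2s}\,s_x .
\end{equation}
From \eqref{eq:hess} we have
\begin{equation}\label{eq:hess2}
\nabla^2r(e_0,e_1)=0,\qquad r\nabla^2r(e_0,e_0)+r\nabla^2r(e_1,e_1)=-\tfrac1n .
\end{equation}

\emph{Case 1: $s$ is constant on an open set.} Then $r_t=0$ and $rr''=-1/n$, where the prime denotes $e_1$. By \eqref{eq:affine}, $(n-1)r'^2+\lambda r^2$ is constant. Differentiating gives $\lambda r^2=(n-1)/n$ on the non-empty open set where $r'\neq0$, which is absurd.

This settles $n=3$, for then $\beta$ has a two-dimensional kernel, so $b=0$ and $s=\delta$. From now on $n\geq4$, so $\nu\leq1$, and we may assume $\D s\neq0$. Write \eqref{eq:lnr} as $(\ln r)_t=\Phi s_t$ and $(\ln r)_x=\Psi s_x$, with
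\[
\Phi(s)=\frac{1-s-\nu}{2(1-s)(s+\delta)},\qquad \Psi(s)=\frac{\nu-s}{2s(2-\delta-s)} .
\]
We may assume that $s$ avoids the zeros and poles of these rational functions. At $s=-\delta$ the function $\Phi$ has a simple pole with residue $R=\frac{1+\delta-\nu}{2(1+\delta)}>0$, while $\Psi(-\delta)=-\frac{\nu+\delta}{4\delta}<0$.

\emph{Case 2: $s_ts_x\neq0$.} Equality of the mixed partial derivatives of $\ln r$, and the first equation of \eqref{eq:hess2}, give
\[
(\Phi-\Psi)s_{tx}+(\Phi'-\Psi')s_ts_x=0,\qquad
\Phi s_{tx}+\Big(\Phi'+\Phi\Psi+\frac{\Phi}{2s}-\frac{\Psi}{2(1-s)}\Big)s_ts_x=0 .
\]
Eliminating $s_{tx}$ yields
\[
\Phi\Psi'-\Psi\Phi'+(\Phi-\Psi)\Big(\Phi\Psi+\frac{\Phi}{2s}-\frac{\Psi}{2(1-s)}\Big)=0 .
\]
This holds on an interval, hence as an identity of rational functions. But the coefficient of $(s+\delta)^{-2}$ on the left is $R\Psi(-\delta)+R^2\big(\Psi(-\delta)-\frac1{2\delta}\big)<0$.

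\emph{Case 3: $s$ depends on one coordinate only.} Then $r$ and $Z$ are functions of $s$. If $s=s(t)$, the two terms in the second equation of \eqref{eq:hess2} are $-Z_s/(2\Phi)$ and $Z/(2(1-s)\Phi)$. Therefore
\begin{equation}\label{eq:caset}
(\ln r)_s=\Phi,\qquad \big((1-s)Z\big)_s=\tfrac2n(1-s)\Phi,\qquad W=\tfrac1n+\Big(n-1+\frac1{(1-s)\Phi}\Big)Z .
\end{equation}
If $s=s(x)$, the two terms are $Z/(2s\Psi)$ and $Z_s/(2\Psi)$, and
\begin{equation}\label{eq:casex}
(\ln r)_s=\Psi,\qquad (sZ)_s=-\tfrac2ns\Psi,\qquad W=-\tfrac1n+\Big(n-1-\frac1{s\Psi}\Big)Z .
\end{equation}
In either case $r^2$, $Z$ and $W$ continue analytically along all paths in the complex $s$-plane that avoid a finite set, and \eqref{eq:affine} persists.

In \eqref{eq:caset}, continue $k$ times around $-\delta$. The residue of $\Phi$ is real, so $r^2$ is multiplied by a number of modulus one. The function $(1-s)Z$ increases by $k$ times a non-zero constant. The coefficient of $Z$ in $W$ is a non-zero rational function, since it equals $n-1$ at $-\delta$. Thus at a generic point $W+\lambda r^2$ is unbounded in $k$, contradicting \eqref{eq:affine}.

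The same argument around $2-\delta$ excludes \eqref{eq:casex}, unless $2-\delta=\nu$. In that event $2s\Psi=1$. Then $r^2$ is a multiple of $s$, $Z=-1/n+c/s$, and $W=-1/n+(n-3)Z$. Now \eqref{eq:affine} forces $c=0$, so $Z<0$. This is impossible for $r=r(x)$.
\end{proof}

\begin{prop}[Normal form]\label{prop:normal}
Near each point of $Q_2$ there is a function $\tau$ on $Q$, with $\ip{\D\tau}{\D\tau}=P\neq0$, such that
\[
H=\D\tau\wedge f+\beta .
\]
Here $f=f(\tau)$ and $\beta=\beta(\tau)$ are families of forms on $F$, with $|f|=1$, $\dvg_hf=0$, $\beta(\cdot,f^\sharp)=0$ and $\beta'=\D_Ff$; the prime denotes $\D/\D\tau$. There are a function $p(\tau)\geq0$ and constants $\rho$, $P_0$ such that
\begin{subequations}
\begin{gather}
|\beta|^2=(n-1)p,\qquad P=P_0+\frac p{r^2},\qquad \Ric h(f^\sharp,f^\sharp)=\rho,\qquad \Scal h=n\rho-(n-1)P_0,\label{eq:P}\\
\Ric h-(\rho-P_0)h-P_0f\otimes f=r^{-2}\big[\beta^2-p\,(h-f\otimes f)\big],\label{eq:T}\\
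\dvg_g(r^{n-2}\nabla\tau)=\tfrac{n-1}4p'r^{n-4},\label{eq:wave}\\
\tfrac{n-1}4p''=\rho+|\vartheta|^2+\tfrac14|\beta'|^2+r^2P|f'|^2,\label{eq:boch}
\end{gather}
\end{subequations}
where $\vartheta$ is the symmetric part of $\nabla^{[h]}f$. Moreover, if $U=\ip{\D\tau}{\D r}$ and $(n-1)Z_0=\rho-\frac{n-2}nP_0$, then
\begin{equation}\label{eq:hawk2}
\begin{gathered}
\D(r^{n-1}Z)=r^{n-2}\big(\Theta\,\D r-\tfrac2nU\,\D\tau\big),\\
\Theta:=W+\frac Pn=(n-1)Z_0-\lambda r^2-\frac{(n-3)p}{2nr^2}.
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
The closed sets $\{X=0\}$ and $\{Y=0\}$ are disjoint. Let $O$ be a small connected neighborhood in $Q$. By Lemma~\ref{lem:rank}, one of the two sets contains $O\times F$. Hence $P=\pm(|X|^2+|Y|^2)$ is a non-vanishing function on $O$, and $E=\eta\wedge f$ with $\eta$ a one-form on $O$ and $|f|=1$.

The component of $\D_QE=0$ along $f$ gives $\D\eta=0$, so $\eta=\D\tau$. The remaining components give $f=f(\tau)$. The other assertions about $f$ and $\beta$ follow from \eqref{eq:mixed} and \eqref{eq:maxwell}.

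By \eqref{eq:trQ}, $b$ is a function on $Q$. Hence so is $\mu$, and $|\beta|^2$ depends only on $\tau$. Equation \eqref{eq:FF} reads $\Ric h-\mu h=Pf\otimes f+r^{-2}\beta^2$. So $\rho=\mu+P$ is an eigenvalue of $\Ric h$ at any fixed point of $F$, and is therefore constant. Taking the trace gives $\Scal h=n\rho-(n-1)(P-p/r^2)$. The left side is a function on $F$ and the right side a function on $Q$, so both are constant. This proves \eqref{eq:P} and \eqref{eq:T}. Equation \eqref{eq:wave} is \eqref{eq:energy}, and \eqref{eq:hawk2} follows from \eqref{eq:trF} and \eqref{eq:hawk}.

For \eqref{eq:boch}, differentiate $\beta(\cdot,f^\sharp)=0$ in $\tau$. Since $\beta'=\D_Ff$ and $|f|=1$, this gives $f^j\nabla_jf_i=\beta_{ij}f'^j$. As $\dvg_hf=0$, the divergence of the left side is $|\vartheta|^2-\frac14|\beta'|^2+\rho$. The divergence of the right side is
\[
\ip{\dvg_h\beta}{f'}+\tfrac12\ip\beta{\beta''}=-r^2P|f'|^2+\tfrac{n-1}4p''-\tfrac12|\beta'|^2,
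\]
where we used \eqref{eq:coclosed} and $f\perp f'$.
\end{proof}

Although the Kodama field is not Killing on $Q_2$, another field may be.

\begin{lem}\label{lem:killing}
Suppose that $\D\tau\wedge\D r=0$ on an open subset of $Q_2$. Then there is locally a non-vanishing Killing field tangent to $Q$ that preserves $H$. The function $r=r(\tau)$ satisfies
\begin{equation}\label{eq:ode}
\frac{(n-3)p'r'}{2r}+\frac{2pr'^2}{r^2}-(n-3)Z=\Theta,\qquad
r\frac{\D Z}{\D r}+(n-1)Z=\Theta-\frac{2P}n,
\end{equation}
where $Z=Pr'^2$, on the dense set where $r'\neq0$.
\end{lem}
\begin{proof}
Both $r$ and $P$ are functions of $\tau$. In orthogonal coordinates $g=P^{-1}\D\tau^2\mp N^2\D x^2$, and \eqref{eq:wave} reads
\[
P\,\partial_\tau\ln N=\frac{(n-1)p'}{4r^2}-\frac12\frac{\D P}{\D\tau}-(n-2)\frac{Pr'}r .
\]
The right side depends only on $\tau$, so after reparametrizing $x$ we have $N=N(\tau)$. Then $\partial_x$ preserves $g$, $r$ and $H$. The $xx$ component of \eqref{eq:hess} is $2rPr'\partial_\tau\ln N=\Theta-(n-1)Z$, which gives the first equation of \eqref{eq:ode}. The second is \eqref{eq:hawk2}.
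\end{proof}

A Riemannian metric $\gamma$ and a closed two-form $\omega$ form an \emph{almost K\"ahler} structure if $\omega_{AC}\omega_B{}^C=\gamma_{AB}$. The Hodge dual of $\omega$ is then a constant multiple of a power of $\omega$, so $\omega$ is also co-closed. Consequently, for a metric $-N^2\D t^2+a^2\gamma$ with $\gamma$ of dimension $n+1$,
\begin{equation}\label{eq:lapse}
H=\omega\ \text{ solves Maxwell's equations}\iff Na^{n-3}\ \text{depends only on }t .
\end{equation}

\begin{lem}[Einstein fibers]\label{lem:einstein}
Suppose that $F$ is Einstein and $Q_2\neq\emptyset$. Then $n$ is odd, $P_0=0$ and $p>0$. Define $\varphi=p^{1/4}$, $a=r/\varphi$, and $\sigma$ by $\D\tau=\varphi\,\D\sigma$. Then locally
\[
\tilde g=-N^2\D t^2+a^2\gamma,\qquad \gamma=\D\sigma^2+\varphi^2h,
\]
and $(\gamma,H)$ is almost K\"ahler. Furthermore
\begin{equation}\label{eq:ineq}
\varphi\varphi_{\sigma\sigma}+\varphi_\sigma^2\geq Z_0 .
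\end{equation}
If equality holds on an interval, then on it $f'=0$, $f^\sharp$ is Killing, $\D_Ff=\frac{p'}{2p}\beta$, and $\varphi_\sigma^2=Z_0$.
\end{lem}
\begin{proof}
We have $\Scal h=n\rho$, so $P_0=0$, $\rho=(n-1)Z_0$ and $p=r^2P\neq0$. By \eqref{eq:T}, $\beta^2=p(h-f\otimes f)$. Thus $\beta$ has rank $n-1$, and $n$ is odd. The same formula shows that $\D\tau\wedge f+\beta$ is almost K\"ahler for $\gamma=p^{-1/2}\D\tau^2+p^{1/2}h$. The form of $\tilde g$ follows from $P^{-1}\D\tau^2+r^2h=a^2\gamma$.

We have $p'=4\varphi^2\varphi_\sigma$ and $p''=8\varphi_\sigma^2+4\varphi\varphi_{\sigma\sigma}$. By Cauchy--Schwarz,
\[
|\beta'|^2\geq\frac{(n-1)p'^2}{4p}=4(n-1)\varphi_\sigma^2 .
\]
So \eqref{eq:boch} gives \eqref{eq:ineq}. Equality forces $\vartheta=0$, $f'=0$ and $\beta'=\frac{p'}{2p}\beta$. In that case $4(n-1)\varphi_\sigma^2=|\D_Ff|^2$ is constant, so $\varphi_{\sigma\sigma}=0$ and $\varphi_\sigma^2=Z_0$.
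\end{proof}

\section{Birkhoff's theorem and its exceptions}\label{sec:birk}
We first describe the non-aligned solutions that appear in the theorem, and check that they solve \eqref{eq:EM}.

\begin{exa}[Dimension five]\label{ex:five}
Let $n=3$, $\Lambda=0$ and $\epsilon=\pm1$. Suppose that $F$ has a parallel unit one-form $f$ with $\Ric h=\epsilon(h-f\otimes f)$. Thus $F$ is locally $\mathbb R\times\mathbb S^2$ or $\mathbb R\times\mathbb H^2$. On $\{x>\tau^2/3\}$ put
\[
g=\epsilon\Big(-\D\tau^2+\frac{3\,\D x^2}{2r^2}\Big),\qquad r^2=x-\frac{\tau^2}3,\qquad H=\D\tau\wedge f .
\]
One computes $\dvg_g(r\nabla\tau)=0$ and
\[
Z=\epsilon\Big(\frac16-\frac{\tau^2}{9r^2}\Big),\qquad
r\nabla^2r=-\frac13\D\tau^2+\frac{\epsilon\tau^2}{9r^2}g,\qquad
\Scal g=\frac{2\epsilon(r^2+\tau^2)}{3r^4}.
\]
Hence $P=-\epsilon$, $W=2\epsilon/3$ and $\mu=\epsilon$, and \eqref{eq:einstein} and \eqref{eq:maxwell} hold.
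\end{exa}

\begin{exa}[Magnetic cosmologies]\label{ex:flrw}
Let $n$ be odd. Suppose that $\gamma=\D\sigma^2+\varphi(\sigma)^2h$ satisfies $\Ric\gamma=nk\gamma$ and has an almost K\"ahler form $\omega$. Put
\begin{equation}\label{eq:fried}
\tilde g=-\D t^2+a(t)^2\gamma,\qquad H=\omega,\qquad \Big(\frac{\D a}{\D t}\Big)^2=\ell a^2-k+\frac1{2na^2},
\end{equation}
with $a$ not constant on any interval. Maxwell's equations hold by \eqref{eq:lapse}. The stress-energy tensor is spatially isotropic, with energy density $(n+1)/(4a^4)$. The equation for $a$ is the Friedmann equation, and the remaining Einstein equation follows from the Bianchi identity. Here $r=a\varphi$ and $Z=Z_0-\ell r^2-\varphi^4/(2nr^2)$, where $Z_0=\varphi_\sigma^2+k\varphi^2$ is constant.
\end{exa}

\begin{exa}[Dimension seven]\label{ex:seven}
Let $n=5$. Suppose that the cone metric $\gamma=\D\sigma^2+\sigma^2h$ is Ricci-flat and has an almost K\"ahler form $\omega$. For instance, $F$ may be any Sasaki--Einstein five-manifold. For constants $\kappa$ and $c$ put, where $V>0$,
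\begin{equation}\label{eq:seven}
\tilde g=-\frac{\D t^2}{V^2}+V\gamma,\qquad V=\kappa t+c-\frac{\sigma^2}{20},\qquad H=\omega,\qquad\Lambda=\frac{15}4\kappa^2 .
\end{equation}
Maxwell's equations hold by \eqref{eq:lapse}. The slices have metric $\bar\gamma=V\gamma$, lapse $N=1/V$ and second fundamental form $\frac\kappa2\bar\gamma$. So the mixed part of $\Ric{\tilde g}$ vanishes, and its normal and tangential parts are
\[
N^{-1}\triangle_{\bar\gamma}N-\tfrac32\kappa^2,\qquad \Ric{\bar\gamma}-N^{-1}\bar\nabla^2N+\tfrac32\kappa^2\bar\gamma .
\]
The $\gamma$-Hessian of $V$ is $\nabla^2V=-\gamma/10$. The conformal change formulas in dimension six give
\[
\frac{\triangle_{\bar\gamma}N}{N}=-\frac{\triangle_\gamma V}{V^2}=\frac3{5V^2},\qquad
\Ric{\bar\gamma}-\frac{\bar\nabla^2N}{N}=-\frac{\nabla^2V}V-\frac{\triangle_\gamma V}{2V}\gamma=\frac2{5V^2}\bar\gamma .
\]
Since $H_{AC}H_B{}^C=V^{-2}\bar\gamma_{AB}$ and $\lambda=\frac32\kappa^2$, this is \eqref{eq:EM}. Here $r^2=V\sigma^2$ and $Z=\big(1-\sigma^4/(20r^2)\big)^2-\ell r^2$.
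\end{exa}

\begin{rmk}
Example~\ref{ex:flrw} rests on the familiar isotropy of the stress of a K\"ahler form (compare \cite{OPZ}), and we claim no novelty for its existence. We have not found Examples~\ref{ex:five} and~\ref{ex:seven} in the literature. Magnetic fields of a related form are studied in \cite{BKNR}, and the linear dependence of $V$ on $t$ recalls the solutions of Kastor and Traschen \cite{KT}.
\end{rmk}

\begin{thm}[Birkhoff's theorem for an arbitrary Maxwell field]\label{thm:main}
Let $(M,\tilde g,H)$ be a warped product electrovacuum. Each point of an open dense subset of $Q$ has a neighborhood $O$ such that, up to rescaling, one of the following holds on $O\times F$.
\begin{enumerate}
\item There is a non-trivial Killing field of $\tilde g$, tangent to $Q$, that preserves $H$.
\item $n=2$, and the solution is the plane-symmetric Vaidya solution \eqref{eq:vaidya}.
\item $n=3$, $\Lambda=0$, and the solution is that of Example~\ref{ex:five}.
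\item $n$ is odd, and the solution is that of Example~\ref{ex:flrw} with $\varphi_\sigma\neq0$ and $k\leq0$.
\item $n=5$, $\Lambda>0$, and the solution is that of Example~\ref{ex:seven}.
\end{enumerate}
Conversely, the solutions in (2)--(5) have no non-trivial Killing field tangent to $Q$, even locally.
\end{thm}
\begin{proof}
The formulas for $Z$ above show that in (2)--(5) we have $\D r\wedge\D Z\neq0$ on a dense set. This proves the last assertion.

For the first, it suffices to find a suitable $O$ inside any non-empty open subset of $Q$, so we may shrink freely. By Propositions~\ref{prop:Q0} and~\ref{prop:Q1} and Lemma~\ref{lem:killing}, we may assume that we are in $Q_2$ and that $(\tau,r)$ are coordinates ranging over a rectangle. Then $r$ varies independently of $\tau$, so both sides of \eqref{eq:T} vanish:
\begin{equation}\label{eq:T2}
\Ric h=(\rho-P_0)h+P_0f\otimes f,\qquad\beta^2=p\,(h-f\otimes f).
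\end{equation}
In particular $f'=0$ if $P_0\neq0$.

\emph{Step 1: an identity in powers of $r$.} Integrating \eqref{eq:hawk2} gives a function $m(\tau)$ with
\begin{equation}\label{eq:ZU}
Z=Z_0-\ell r^2-\frac p{2nr^2}+\frac m{r^{n-1}},\qquad U=\frac{p'}{4r}-\frac{nm'}{2r^{n-2}} .
\end{equation}
The inverse metric has components $P,U,Z$. So $D=U^2-PZ$ is positive, the volume density is $D^{-1/2}$, and
\begin{equation}\label{eq:metric}
g=\frac{\D\tau^2}P-\frac PD\Big(\D r-\frac UP\D\tau\Big)^2 .
\end{equation}
Using subscripts for partial derivatives, the coordinate formula for the Laplacian yields
\[
U\triangle_g\tau-P\triangle_gr=U(P_\tau+U_r)-P(U_\tau+Z_r)-\tfrac12D_r .
\]
On the other hand, \eqref{eq:wave} and \eqref{eq:ZU} give $\triangle_g\tau=U_r+\frac12P_\tau$, while \eqref{eq:hawk2} gives $\triangle_gr=Z_r-P/(nr)$. Therefore
\[
D_r-UP_\tau+2PU_\tau+\frac{2P^2}{nr}=0 .
\]
Substituting \eqref{eq:P} and \eqref{eq:ZU}, we obtain
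\begin{multline}\label{eq:master}
2P_0\ell\,r+P_0\Big(\frac{p''}2+\frac{2P_0}n\Big)r^{-1}
+\Big[\frac{pp''}2-\frac{3p'^2}8+\Big(2Z_0+\frac{3P_0}n\Big)p\Big]r^{-3}-nP_0m''r^{2-n}\\
+\Big[\frac{n(n+1)}4p'm'-npm''+(n-1)P_0m\Big]r^{-n}\\
+(n+1)pm\,r^{-n-2}-\frac{n^2(n-2)}2m'^2r^{3-2n}=0 .
\end{multline}
The total coefficient of each power of $r$ must vanish. The sporadic solutions come from coincidences among the exponents when $n=3$ or $n=5$. We may assume that each of $p$ and $m$ vanishes either identically or nowhere.

\emph{Step 2: the case $p\equiv0$.} Here $\beta=0$ and $P=P_0\neq0$. The term $2P_0^2/(nr)$ can be cancelled only if $n=3$. Then \eqref{eq:master} says that $\ell=0$, $9m''=2P_0$ and $9m'^2=4P_0m$. After a translation of $\tau$,
\[
m=\frac{P_0\tau^2}9,\qquad U=-\frac{P_0\tau}{3r},\qquad D=-P_0Z_0=\frac{P_0(P_0-3\rho)}6 .
\]

The unit form $f$ is closed and co-closed. So $\vartheta=\nabla f$ is the second fundamental form of the leaves of $\ker f$, and it is trace-free. By \eqref{eq:boch}, $|\vartheta|^2=-\rho$. By \eqref{eq:T2} and the Codazzi and Gauss equations, $\vartheta$ is divergence-free on each leaf, and the leaves have Gauss curvature $\rho-P_0$.

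If $\vartheta\neq0$, it is the real part of a holomorphic quadratic differential of constant non-zero length, so the leaves are flat. Then $\rho=P_0$ and $D<0$, a contradiction. Hence $f$ is parallel and $\rho=0$. Rescale so that $P_0=-\epsilon$ with $\epsilon=\pm1$. Then \eqref{eq:metric} becomes
\[
g=-\epsilon\,\D\tau^2+6\epsilon\Big(\D r+\frac{\tau\,\D\tau}{3r}\Big)^2 .
\]
Setting $x=r^2+\tau^2/3$ gives (3).

\emph{Step 3: if $p>0$, then $P_0=0$.} By \eqref{eq:T2}, $n$ is odd. Unless $n=5$, the exponent $-n-2$ occurs only once in \eqref{eq:master}, and so $m=0$. For $n=5$ the coefficients of $r^{-7}$ and $r^{-5}$ give
\begin{equation}\label{eq:n5}
4pm=25m'^2,\qquad 15p'm'-10pm''+8P_0m=0 .
\end{equation}

Suppose $P_0\neq0$. The coefficient of $r^{-1}$ gives $p''=-4P_0/n$, so $p$ is a polynomial of degree two. If $m\neq0$, then $n=5$, and the coefficient of $r^{-3}$ shows that $m$ is a polynomial. By the first equation of \eqref{eq:n5} it has degree four. The $\tau^4$ terms of $15p'm'-10pm''$ then cancel, and the second equation fails.

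Hence $m=0$. The $\tau^2$ term in the coefficient of $r^{-3}$ now gives $Z_0=-2P_0/n$, that is, $\rho=-P_0$. Since $f'=0$ we have $\beta''=0$, so $2|\beta'|^2=(n-1)p''$. In particular $P_0<0$. Then \eqref{eq:boch} gives
\[
-P_0=\rho\leq\frac{n-1}8p''=-\frac{n-1}{2n}P_0,
\]
which is false. So $P_0=0$. By \eqref{eq:T2} the fiber is Einstein, and Lemma~\ref{lem:einstein} applies. In the variables of that lemma, the coefficient of $r^{-3}$ in \eqref{eq:master} gives
\begin{equation}\label{eq:phi}
\varphi\varphi_{\sigma\sigma}=\varphi_\sigma^2-Z_0 .
\end{equation}
Thus $k=(Z_0-\varphi_\sigma^2)/\varphi^2=-\varphi_{\sigma\sigma}/\varphi$ is constant and $\Ric\gamma=nk\gamma$. By \eqref{eq:ineq}, $k\leq0$.

\emph{Step 4: the case $p>0$, $m\equiv0$.} From \eqref{eq:ZU},
\[
\D r-\frac UP\D\tau=\varphi\,\D a,\qquad \frac DP=\varphi^2\Big(\ell a^2-k+\frac1{2na^2}\Big).
\]
So \eqref{eq:metric} gives \eqref{eq:fried}. Where $\varphi_\sigma\neq0$ this is (4). If $\varphi$ is constant on an interval, then equality holds in \eqref{eq:ineq} by \eqref{eq:phi}, so $f'=0$ and $\beta'=0$. In that case $\partial_\sigma$ gives (1).

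\emph{Step 5: the case $p>0$, $m\neq0$.} Now $n=5$. By \eqref{eq:n5} we can write $m=\psi^2$ with $\psi>0$, $p=25\psi'^2$ and $2\psi\psi''=\psi'^2$. Thus $\sqrt\psi$ is affine and non-constant. After translating $\tau$, and changing the signs of $\tau$ and $f$ if necessary, $\psi$ is a multiple of $\tau^2$ and $\tau>0$. The coefficient of $r^{-3}$ gives $p=4Z_0\tau^2$. Rescale so that $Z_0=1$. Then $m=\tau^4/25$, and we may take $\varphi=\sigma$ and $\tau=\sigma^2/2$. With $\chi=1-\tau^2/(5r^2)$, \eqref{eq:ZU} becomes
\[
U=\frac{2\tau}r\chi,\qquad Z=\chi^2-\ell r^2 .
\]
Hence $D/P=\ell r^2$, so $\ell>0$. Put $V=r^2/\sigma^2$. Then $\D r-\frac UP\D\tau=\frac r{2V}\D(V+\sigma^2/20)$. Defining $t$ by $V+\sigma^2/20=2\sqrt\ell\,t$ turns \eqref{eq:metric} into $g=V\D\sigma^2-V^{-2}\D t^2$. This is (5).
\end{proof}

\begin{cor}\label{cor:even}
Let $(M,\tilde g,H)$ be a warped product electrovacuum.
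\begin{enumerate}
\item Suppose that $n\geq4$, and that $n$ is even or $F$ is not Einstein. Then near each point of an open dense set there is a non-trivial Killing field tangent to $Q$ that preserves $H$.
\item If $n$ is even and $F$ is Einstein, then $Q_2$ is empty.
\item If $F$ is closed with non-zero Euler characteristic, then $Q=Q_0$, and Proposition~\ref{prop:Q0} holds on all of $M$.
\end{enumerate}
\end{cor}
\begin{proof}
The first two statements follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:einstein}. For the third, $E_L$ has a zero on each fiber, and so it vanishes by \eqref{eq:null}.
\end{proof}

\begin{rmk}
Assuming that $H$ shares the continuous symmetries of the fiber does not remove the exceptions. In Example~\ref{ex:five} one can take $F=\mathbb S^1\times\mathbb S^2$, and then $H$ is invariant under the transitive group $U(1)\times SO(3)$. The restriction to a dense set is also needed: taking $A(u)$ with compact support in \eqref{eq:vaidya} joins alternatives (1) and (2) in one smooth solution.
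\end{rmk}

\begin{rmk}\label{rmk:limits}
We leave two questions open for general fibers. The solutions of Lemma~\ref{lem:killing} fall under alternative (1) and obey \eqref{eq:ode}, but we do not determine which solutions of \eqref{eq:ode} are realized by a fiber. We also do not decide whether the Riemannian data of Example~\ref{ex:flrw} exist with $k<0$; for $k=0$ they include all cones over Sasaki--Einstein manifolds. For round fibers both questions are answered in the next section.
\end{rmk}

\section{Applications to spherical symmetry}\label{sec:sphere}
We now assume that the metric is spherically symmetric, still with no assumption on $H$. Write $\gamma_0=\D\sigma^2+\sigma^2h$ for the Euclidean metric on $\mathbb R^{n+1}$ in polar coordinates. For odd $n$, let $\omega_0=\D x^1\wedge\D x^2+\dots+\D x^n\wedge\D x^{n+1}$ in some orthonormal linear coordinates.

\begin{thm}[Spherically symmetric electrovacua]\label{thm:sphere}
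Let $(M,\tilde g,H)$ be a warped product electrovacuum whose fiber is the unit sphere $\mathbb S^n$, or a connected open subset of it. Then exactly one of the following holds.
\begin{enumerate}
\item $H=\alpha_0r^{-n}\vol_g$, plus a constant multiple of $\vol_h$ if $n=2$, and Proposition~\ref{prop:Q0} holds on all of $M$.
\item $n$ is odd, and near every point of $Q$ the solution is \eqref{eq:fried} with $(\gamma,\omega,k)=(\gamma_0,\omega_0,0)$.
\item $n=5$, $\Lambda\geq0$, and near every point of $Q$ the solution is \eqref{eq:seven} with $(\gamma,\omega)=(\gamma_0,\omega_0)$.
\end{enumerate}
\end{thm}
\begin{proof}
The fiber is not Ricci-flat, so $Q_1=\emptyset$. If also $Q_2=\emptyset$, then $E$ vanishes on a dense set and $Q=Q_0$. The form $\beta$ is closed, co-closed and of constant length, so the Weitzenb\"ock formula gives $|\nabla\beta|^2+2(n-2)|\beta|^2=0$. This is (1).

Assume from now on that $Q_2\neq\emptyset$. Then Lemma~\ref{lem:einstein} applies with $Z_0=1$, and $n$ is odd.

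\emph{Step 1: $\gamma$ is flat.} We claim that equality holds in \eqref{eq:ineq}. For $n\geq5$ this is Proposition~\ref{prop:AK}.

Let $n=3$, and suppose that $\D\tau\wedge\D r=0$ on an open set. Then \eqref{eq:ode} gives $2Z=2-\lambda r^2$ and $2P=3\lambda r^2$. Since $P=r^2/a^4$, it follows that $\lambda>0$ and that $a$ is constant. Hence $\varphi_\sigma^2=Z=1-\frac12\lambda a^2\varphi^2$, which violates \eqref{eq:ineq}. So $\D\tau\wedge\D r\neq0$ on a dense set, and \eqref{eq:phi} holds. As $h$ is round, $\gamma$ then has constant curvature, and Theorem~\ref{thm:OBA} shows that it is flat. This proves the claim.

Thus $\varphi_\sigma^2=1$. After translations and a change of signs, $\varphi=\sigma$, $\tau=\sigma^2/2$ and $p=4\tau^2$. In particular $\sigma=(r^2P)^{1/4}$ is defined on all of $Q_2$. By Lemma~\ref{lem:einstein}, $f^\sharp$ is a fixed unit Killing field and $H=\frac12\D(\sigma^2f)$. Such a field has the form $x\mapsto Jx$, with $J$ skew-symmetric and orthogonal. Hence $H=\omega_0$.

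\emph{Step 2: the functions $U$ and $Z$.} We claim that on $Q_2$
\begin{equation}\label{eq:j}
U=\frac{2\tau}r\Big(1-\frac{j\tau^2}{5r^2}\Big),\qquad Z=1-\ell r^2-\frac{2\tau^2}{nr^2}+\frac{j\tau^4}{25r^4},
\end{equation}
where $j\in\{0,1\}$ is locally constant, and $j=0$ unless $n=5$. By continuity it suffices to prove this on a dense set. Where $\D\tau\wedge\D r\neq0$, it follows from Steps 4 and 5 in the proof of Theorem~\ref{thm:main}.

Suppose instead that $r=r(\tau)$ with $r'\neq0$. By Step 1, $n\geq5$. Put $z=2\tau r'/r-1\neq-1$ and $y=P/(2n)>0$, and let a dot denote $\tau\,\D/\D\tau$. Then $Z=(1+z)^2$, $\dot y=(1-z)y$ and $(r^2)\dot{}=(1+z)r^2$. The system \eqref{eq:ode} becomes
\begin{equation}\label{eq:zsys}
(n-5)z^2-4z=\lambda r^2+(n-3)y,\qquad 2\dot z=-(n-3)z(1+z)-2y .
\end{equation}
Differentiate the first equation, eliminate $\lambda r^2$ and $\dot z$, and divide by $1+z$. The result is
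\[
4y=c_1z^2-c_2z,\qquad c_1=(n-2)(n-5),\qquad c_2=2(n-1).
\]
In particular $z\neq0$. The second equation of \eqref{eq:zsys} now reads $\dot z=z-c_3z^2$, with $c_3=\frac14(n-1)(n-4)$. Substituting both relations into $\dot y=(1-z)y$ gives
\[
c_1+c_2(c_3-1)=c_1(2c_3-1)z .
\]
If $n\geq7$, then $z$ is constant, and hence so is $y$. This forces $z=1$, and then $\dot z=1-c_3\neq0$, a contradiction. So $n=5$. Then $z=-y/2=-\tau^2/(5r^2)$, and \eqref{eq:zsys} gives $\lambda=0$. As $U=2\tau(1+z)/r$, this is \eqref{eq:j} with $j=1$.

\emph{Step 3: the metric on $Q_2$.} Near any point of $Q_2$ write $g=-N^2\D t^2+V\D\sigma^2$, with $V=a^2=r^2/\sigma^2$. Then \eqref{eq:j} says
\[
V_\sigma=-\frac{j\sigma}{10},\qquad \frac{r_t^2}{N^2}=\ell r^2+(1-j)\frac{\sigma^4}{2nr^2}.
\]
By \eqref{eq:lapse} we can reparametrize $t$ so that $N=V^{-j}$. For $j=0$ we obtain \eqref{eq:fried} with $k=0$. Here $a$ is not constant on any interval, because Step 2 shows that $r=r(\tau)$ forces $j=1$. For $j=1$ we obtain $V_t^2=4\ell$, which gives \eqref{eq:seven}.

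\emph{Step 4: $Q_2=Q$.} Consider an affinely parametrized null geodesic $[0,1]\to Q$ that maps $[0,1)$ into $Q_2$, and now let a dot denote the derivative along it. On $[0,1)$ the function $r$ is bounded away from zero, and $\sigma=(r^2P)^{1/4}$ is bounded. Since $\D\sigma$ is not null, $\sigma$ is strictly monotone. For $w=V\dot\sigma$, the geodesic equation in the coordinates of Step 3 gives $\dot w=\frac32V_\sigma\dot\sigma^2$. Therefore
\[
\frac{\dot w}w=-\frac{3j\sigma^3}{20r^2}\,\dot\sigma,\qquad \Big(\frac1\sigma\Big)^{\displaystyle\cdot}=-\frac w{r^2}.
\]
The first equation bounds $w$, and the second then bounds $1/\sigma$. So $P>0$ at the endpoint, which therefore lies in $Q_2$. Any two points of the connected surface $Q$ are joined by a broken null geodesic. Hence $Q_2=Q$ and $j$ is constant.
\end{proof}

\begin{rmk}
Alternative (1) consists of the Reissner--Nordstr\"om family, with any $\Lambda$, and the Cartesian products. The theorem shows that spherical symmetry of the metric forces spherical symmetry of the Maxwell field exactly when the space-time dimension is even.

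The member $\kappa=0$, $c=1$ of alternative (3) is
\[
\tilde g=-\Big(1-\frac{|x|^2}{20}\Big)^{-2}\D t^2+\Big(1-\frac{|x|^2}{20}\Big)|\D x|^2,\qquad H=\omega_0,\qquad x\in\mathbb R^6,\quad|x|^2<20 .
\]
It is static, has $\Lambda=0$, and extends smoothly to $x=0$; the invariant $H_{AB}H^{AB}$ blows up as $|x|^2\to20$. Its Kodama field is not Killing. So the class in Lemma~\ref{lem:killing} is not empty, and for round fibers it occurs only in dimension seven.
\end{rmk}

\appendix
\section{Almost K\"ahler metrics with round fibers}\label{app}
We use the following result of Olszak, Blair and Armstrong \cite{Ols,Bla,Arm}. It is local; see \cite[\S1]{AD} for its history.

\begin{thm}\label{thm:OBA}
An almost K\"ahler manifold of dimension at least four with constant sectional curvature is flat.
\end{thm}

The proof of the next statement starts from Gray's curvature identity \cite{Gray}, which is \eqref{eq:gray} below, and differentiates it once. The strategy of finding obstructions by differentiation is taken from Armstrong's work.

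\begin{prop}\label{prop:AK}
Let $h$ have constant curvature $1$ and dimension $n\geq5$. If $\gamma=\D\sigma^2+\varphi(\sigma)^2h$ has an almost K\"ahler form, then $\varphi\varphi_{\sigma\sigma}+\varphi_\sigma^2=1$.
\end{prop}
\begin{proof}
The radial and tangential sectional curvatures are $k_1=-\varphi_{\sigma\sigma}/\varphi$ and $k_2=(1-\varphi_\sigma^2)/\varphi^2$. We must show that $k_1+k_2=0$. Put $c=k_1-k_2$.

In this proof all Latin indices run from $1$ to $(n+1)/2\geq3$, and repeated indices are summed. Choose $(1,0)$-forms $\theta^i$ with $\gamma=\theta^i\otimes\bar\theta^i+\bar\theta^i\otimes\theta^i$. The structure equations of the Levi-Civita connection are
\[
\mathcal D\theta^i=-\eta_{ij}\wedge\bar\theta^j,\qquad\eta_{ij}=-\eta_{ji},
\]
where $\mathcal D$ is the covariant exterior derivative of the unitary part of the connection. Closedness of $\theta^i\wedge\bar\theta^i$ says that
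\[
\eta_{ij}=B_{ijk}\bar\theta^k,\qquad B_{ijk}+B_{jki}+B_{kij}=0 .
\]
It follows that $\mathcal D\bar\theta^k=-\frac12\bar B_{pqk}\theta^p\wedge\theta^q$. For a tensor $T$ we write $\mathcal DT=T_{;p}\theta^p+T_{;\bar p}\bar\theta^p$.

Let $\xi^i=\theta^i(\partial_\sigma)$, so that $\D\sigma=\bar\xi^i\theta^i+\xi^i\bar\theta^i$. The formula for the curvature of a warped product gives
\[
\mathcal D\eta_{ij}=k_2\,\theta^i\wedge\theta^j+c\,\big(\xi^i\,\D\sigma\wedge\theta^j+\xi^j\,\theta^i\wedge\D\sigma\big).
\]
Its parts of types $(0,2)$, $(1,1)$ and $(2,0)$ are
\begin{gather}
B_{ijk;\bar p}=B_{ijp;\bar k},\qquad B_{ijk;p}=c\,\xi^k(\delta_{ip}\xi^j-\delta_{jp}\xi^i),\label{eq:dB}\\
B_{ijk}\bar B_{lmk}=-k_2(\delta_{il}\delta_{jm}-\delta_{im}\delta_{jl})
-c\,\big(\xi^i\bar\xi^l\delta_{jm}-\xi^i\bar\xi^m\delta_{jl}+\xi^j\bar\xi^m\delta_{il}-\xi^j\bar\xi^l\delta_{im}\big).\label{eq:gray}
\end{gather}
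Also $\nabla\partial_\sigma=\frac{\varphi_\sigma}\varphi(\mathrm{Id}-\partial_\sigma\otimes\D\sigma)$, whence $\xi^i{}_{;\bar p}=-\frac{\varphi_\sigma}\varphi\xi^i\xi^p-B_{ijp}\bar\xi^j$.

At a given point choose the frame so that $\xi^i=\delta_{i1}/\sqrt2$, and set $C_{kp}=B_{23k;\bar p}$. Apply ${}_{;\bar p}$ to \eqref{eq:gray}, and evaluate at $(i,j)=(2,3)$ with $(l,m)=(1,3)$ and $(l,m)=(1,2)$. Using \eqref{eq:dB} we get
\[
C_{kp}\bar B_{13k}-\tfrac c2B_{231}\delta_{p3}=-\tfrac c2B_{12p},\qquad
C_{kp}\bar B_{12k}-\tfrac c2B_{231}\delta_{p2}=\tfrac c2B_{13p}.
\]
Contract the first equation with $\bar B_{12p}$ and the second with $\bar B_{13p}$, and subtract. The terms containing $C$ cancel because $C$ is symmetric. Since $B_{123}-B_{132}=-B_{231}$, what remains is
\[
c\,\big(|B_{231}|^2+B_{12p}\bar B_{12p}+B_{13p}\bar B_{13p}\big)=0 .
\]
By \eqref{eq:gray}, $B_{12p}\bar B_{12p}=-\frac12(k_1+k_2)$. On an interval where $k_1+k_2\neq0$, the bracket is therefore positive, and so $k_1=k_2\neq0$. By Schur's lemma $\gamma$ has constant non-zero curvature there, contradicting Theorem~\ref{thm:OBA}.
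\end{proof}

\end{document}
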